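\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\re}{\operatorname{Re}}

\title[The Sharp Constant in Meneguette's Problem]
{The Sharp Constant in Meneguette's Polynomial Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C15, 26C10, 65L20}
\keywords{Polynomial zeros, leading coefficient, sharp constant, unit disc,
Brown methods, stiff stability}

\begin{document}

\begin{abstract}
In 1994, Meneguette [SIAM Review 36 (1994), 656--657] asked whether the
zeros of a polynomial with positive coefficients
$a_0\leq\cdots\leq a_{n-1}$ and $a_n$ stay in the unit disc when $a_n$ is
increased, provided that $a_n/a_{n-1}>(n-1)/n$. Castillo
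[arXiv:2607.20226] recently showed that they do. We find, in every degree,
the least constant that can replace $(n-1)/n$. It equals
$\lfloor n/3\rfloor/(\lfloor n/3\rfloor+1)$, except for $n=5$, where it is
a cubic irrational. We also prove the conjecture of Jeltsch that motivated
the question for all Brown $(K,L)$ methods with $L\geq40$, which leaves at
most finitely many possible exceptions.
\end{abstract}

\maketitle

\section{Introduction and main result}

Brown's multistep multi-derivative methods~\cite{Brown77} form a
two-parameter family of integrators for stiff differential equations.
Jeltsch conjectured in 1979 that, within this family, zero stability
implies stiff stability~\cite{J79}. In his thesis~\cite{M87}, Meneguette
related this conjecture to the motion of the zeros of the characteristic
polynomial as its leading coefficient grows.

In 1994 he proposed the following general question~\cite{M94}. Consider
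\begin{equation}\label{eq:P}
P(z)=\sum_{j=0}^na_jz^j,
\quad
0<a_0\leq a_1\leq\cdots\leq a_{n-1},
\quad
a_n>0,
\end{equation}
with all its zeros in the unit disc. Does the inequality
\begin{equation}\label{eq:old}
na_n>(n-1)a_{n-1}
\end{equation}
guarantee that the zeros of $P_d(z):=P(z)+dz^n$ remain there for all $d>0$?

The Enestr\"om--Kakeya theorem takes care of $d\geq a_{n-1}-a_n$, so the
difficulty lies with small $d$. In 2012, Botta, Meneguette, Cuminato and
McKee~\cite{BMCM12} gave a positive answer when, for some $r\in(0,1)$,
$$
a_j<ra_{j+1},
\quad
j=0,\ldots,n-2,
\quad
ra_{n-1}<a_n<a_{n-1}.
$$
In 2014, Botta, Marques and Meneguette~\cite{BMM14} settled the palindromic
case
$$
P(z)=1+\lambda(z+\cdots+z^{n-1})+z^n,
\quad
\lambda\geq0,
$$
in which $P_d$ has its zeros in the closed disc exactly when
$d\geq\lambda-2$. Taking $n=3$ and $2<\lambda\leq3$, one sees that some
lower bound for $a_n/a_{n-1}$ is indispensable. Further partial results are
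surveyed in~\cite{C26}.

In July 2026, Castillo~\cite{C26} answered the question in full:
under~\eqref{eq:old}, if the zeros of $P$ lie in the closed unit disc, then
those of $P_d$ lie in the open disc. He deduced Jeltsch's conjecture for
the Brown $(K,L)$ methods with $L\geq10$ and $K\leq K_L$, where $K_L$ is an
explicit bound that grows linearly with $L$. To our knowledge, these are
the strongest results available on either question.

Theorem~\ref{thm:main} below replaces~\eqref{eq:old} by the optimal
condition. The admissible deficit $1-a_n/a_{n-1}$ turns out to be
asymptotically $3/n$ rather than $1/n$. We take from~\cite{C26} the plan of
following the zeros across the unit circle, and the use of summation by
parts and Chebyshev polynomials to find the direction of a crossing. The
inequality proved there also covers crossings at $-1$. We avoid these by
contracting the variable, and then prove a sharp inequality for non-real
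crossings. In the last section we return to Brown methods and remove every
restriction on $K$ when $L\geq40$.

We denote the open and closed unit discs by $\D$ and $\Dc$. Let
$C_0=1.51486\ldots$ be the only zero of $3C^3-3C^2-3C+1$ in $(1,2)$, and
define
$$
c_n:=\frac{\lfloor n/3\rfloor}{\lfloor n/3\rfloor+1},
\quad
n\neq5,
\qquad
c_5:=\frac{C_0}{C_0^2+C_0-1}=0.5391\ldots.
$$
Note that $c_n<(n-1)/n$ for all $n\geq2$.

\begin{theorem}\label{thm:main}
Let $n\geq1$, and let $P$ be a polynomial of the form~\eqref{eq:P} whose
zeros lie in $\Dc$. If
$$
a_n\geq c_na_{n-1},
$$
then the zeros of $P_d$ lie in $\D$ for every $d>0$.

The constant is best possible in every degree: if $0\leq c<c_n$, there are
$d>0$ and a polynomial $P$ of the form~\eqref{eq:P}, with $a_n>ca_{n-1}$
and all its zeros in $\D$, such that $P_d$ has a zero outside $\Dc$.
\end{theorem}

\section{Proof of the main result}

\subsubsection*{Reversal of the coefficients}
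Put $b_j:=a_{n-j}$ and
$$
f(w):=\sum_{j=1}^nb_jw^j,
\quad
Q_t:=t+f.
$$
The zeros of $Q_{a_n+d}$ are the reciprocals of those of $P_d$. We thus
know that $Q_{a_n}$ does not vanish in $\D$, and must show that $Q_t$ does
not vanish in $\Dc$ for $t>a_n$. For a zero $w$ of $Q_t$ on the unit
circle, write
$$
S:=\re\bigl(wf'(w)\bigr).
$$
The heart of the matter is the next lemma, which is proved in
Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $b_1\geq\cdots\geq b_n>0$ and $t>c_nb_1$, and assume that
$Q_t(-1)\geq0$. Then $S<0$ at every non-real zero of $Q_t$ on the unit
circle.
\end{lemma}

\subsubsection*{Direction of a crossing}
If $S\neq0$, the zero is simple and continues to a smooth branch $w(t)$.
At the crossing,
\begin{equation}\label{eq:cross}
\frac{d}{dt}\log|w(t)|=-\re\frac1{wf'(w)}=-\frac{S}{|f'(w)|^2}.
\end{equation}
The continuation argument of~\cite{C26} may be stated as follows.

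\begin{lemma}\label{lem:cross}
Let $f$ be a non-constant polynomial and $Q_t=t+f$. Assume that $Q_{t_0}$
has no zero in $\D$ and that, for every $t\geq t_0$, we have $S<0$ at each
zero of $Q_t$ on the unit circle. Then $Q_t$ has no zero in $\Dc$ for
$t>t_0$.
\end{lemma}

\begin{proof}
Let $N(t)$ count the zeros of $Q_t$ in $\Dc$, and fix $t_1\geq t_0$.
By~\eqref{eq:cross} and the continuity of the zeros, $N(t)=N(t_1)$ just to
the left of $t_1$. Just to the right of $t_1$, $N(t)$ equals the number of
zeros of $Q_{t_1}$ in $\D$. Hence $N$ is non-increasing on $[t_0,\infty)$
and vanishes just to the right of $t_0$.
\end{proof}

\subsubsection*{Contraction of the variable}
Fix $0<r<1$. The coefficients $b_jr^j$ of $f(rw)$ decrease, and for
$t\geq a_n$ we have
$$
t>c_nb_1r,
\quad
Q_t(\pm r)\geq Q_{a_n}(\pm r)>0.
$$
All the zeros of $Q_t(rw)$ on the unit circle are therefore non-real, and
Lemmas~\ref{lem:key} and~\ref{lem:cross} apply to $f(rw)$. Letting
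$r\to1$, we find that $Q_t$ has no zero in $\D$ for any $t\geq a_n$.

Now let $t>a_n$, so that $Q_t(\pm1)>0$. A zero of $Q_t$ on the unit circle
would have $S<0$ by Lemma~\ref{lem:key}. By~\eqref{eq:cross}, it would move
into $\D$ when $t$ is slightly decreased, which we have just excluded. This
proves the first assertion.

\subsubsection*{Optimality}
There is nothing to prove for $n\leq2$. Suppose that $Q_t$ has degree at
most $n$ and positive coefficients with $b_1\geq b_2\geq\cdots$, and that
its only zeros in $\Dc$ are a conjugate pair on the unit circle with $S>0$.
By~\eqref{eq:cross}, for small $\varepsilon>0$ the polynomial
$Q_{t-\varepsilon}$ has no zero in $\Dc$, while $Q_{t+\varepsilon}$ has a
zero in $\D$. Both properties survive if we raise the degree to $n$ by
appending small equal coefficients. It is thus enough to find such
polynomials with $t/b_1$ arbitrarily close to $c_n$.

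For $n\geq6$, let $q=\lfloor n/3\rfloor$ and take
$$
\begin{aligned}
Q_t(w)&=(1+w+w^2)\bigl(t+w(1+w^3+\cdots+w^{3q-3})\bigr)\\
&=t+(t+1)(w+w^2)+w^3+\cdots+w^{3q}.
\end{aligned}
$$
When $t=q$, a zero of the second factor in $\Dc$ would require both $w=-1$
and $w^3=1$. That factor therefore has no zero in $\Dc$ for $t$ slightly
less than $q$. At $w=e^{2\pi i/3}$ we have $S=3(q-t)/2>0$, and
$t/b_1\to q/(q+1)$ as $t\to q$.

For $n\leq5$, normalise $t=1$, put $C=-2\cos\theta$ with $0<\theta<\pi$,
and consider
\begin{equation}\label{eq:factor}
Q_1(w)=(1+Cw+w^2)R(w),
\quad
R(w)=1+u_1w+u_2w^2+u_3w^3.
\end{equation}
At $w=e^{i\theta}$ we have $Q_1'(w)=2i\sin\theta\,R(w)$, and so
\begin{equation}\label{eq:T}
S=-2T\sin^2\theta,
\quad
T:=1-Cu_1+(C^2-1)u_2-C(C^2-2)u_3.
\end{equation}
If $n=3$ or $n=4$, take $R(w)=1+uw$ with $1/C<u<1<C$. Then $T<0$ and
$C+u>1+Cu>u$, as required, and $1/b_1\to1/2$ as $C\to1$.

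If $n=5$, take
$$
R(w)=1+uw-\frac uCw^2+\frac u{C(C-1)}w^3.
$$
Then $T=1-uH(C)$, where
\begin{equation}\label{eq:H}
H(C):=3C+1-\frac1C-\frac1{C-1}.
\end{equation}
This function increases on $(1,2)$, and $H(C_0)=C_0/(C_0-1)$. For $C>C_0$
we may thus choose $1/H(C)<u<(C-1)/C$. Then $T<0$, and on $\Dc$ we have
$|R-1|\leq uC/(C-1)<1$. As $C\to C_0$,
$$
b_1\to C_0+1-\frac1{C_0}=\frac1{c_5}=1.8547\ldots,
\quad
b_2\to1.29\ldots,
\quad
b_3=b_4=b_5\to0.43\ldots.
$$
The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let the zero be $e^{i\theta}$, with $0<\theta<\pi$, and put
$\delta_k:=b_k-b_{k+1}\geq0$, where $b_k=0$ for $k>n$. We first assume that
$n\geq6$, so that $q:=\lfloor n/3\rfloor\geq2$. The degrees $n\leq5$ are
treated at the end.

\subsubsection*{Reduction to quadratic forms}
Write
$$
x:=\frac\theta2,
\quad
\xi:=2\cos x,
\quad
s:=\xi^2,
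\quad
X_k:=\frac{\sin kx}{\sin x},
\quad
r_k:=\frac{X_{k+1}}{X_k},
$$
the last whenever $X_k\neq0$. Thus $0<\xi<2$, and
$$
X_{k+1}=\xi X_k-X_{k-1},
\quad
X_k^2+X_{k+1}^2-\xi X_kX_{k+1}=1.
$$
We also need the sums
\begin{gather*}
\sum_{j=1}^k\sin j\theta=X_kX_{k+1}\sin x,
\qquad
\sum_{j=1}^k\cos j\theta=X_kX_{k+1}\cos x-X_k^2,\\
2\sum_{j=1}^kj\cos j\theta=kX_{k+1}^2-(k+1)X_k^2.
\end{gather*}
Since $Q_t(e^{i\theta})=0$ and $b_1=\sum\delta_k$, summation by parts gives
\begin{gather*}
\sum\delta_kX_kX_{k+1}=0,
\quad
\sum\delta_kX_k^2=t,
\quad
\sum\delta_kX_{k+1}^2=b_1-t,\\
\sum\delta_k\bigl(kX_{k+1}^2-(k+1)X_k^2\bigr)=2S.
\end{gather*}
For $\kappa>0$ and $\lambda\in\mathbb R$, define
$$
F_k:=(q-\kappa k)X_{k+1}^2+\lambda X_kX_{k+1}
+\bigl(\kappa(k+1)-1\bigr)X_k^2.
$$
Then $2\kappa S=qb_1-(q+1)t-\sum\delta_kF_k$. As $(q+1)t>qb_1$, it suffices
to choose $\kappa$ and $\lambda$, depending on $s$ and $q$, so that
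$$
F_k\geq0,
\quad
1\leq k\leq3q+2.
$$
We do this in three ranges of $s$.

\subsubsection*{First range: $s\geq2/(4q-1)$}
Put $\alpha:=|r_2|=|\xi-1/\xi|$ and choose
$$
\lambda=0,
\quad
\kappa=\frac q{3q+2}\ \text{ if }\ \alpha^2\geq\frac2{3q^2},
\quad
\kappa=\frac{1-q\alpha^2}{3-2\alpha^2}\ \text{ otherwise}.
$$
In both cases $1/4\leq\kappa\leq1/3$. The quantity
$F_1=(q-\kappa)s+2\kappa-1$ increases with $s$, and equals
$(\kappa-1/4)(2-s)\geq0$ at $s=2/(4q-1)$. Next,
$F_2=s\bigl((q-2\kappa)\alpha^2+3\kappa-1\bigr)\geq0$ by the choice of
$\kappa$. For $3\leq k\leq q/\kappa$, the coefficients of $F_k$ are
non-negative.

There remains the case $\alpha^2<2/(3q^2)$ and $k=3q+i$, with
$i\in\{1,2\}$ and $k>q/\kappa$. Setting $u:=q(k-2)\alpha^2/i$, we have
$$
(3-2\alpha^2)F_k
=-i(1-u)X_{k+1}^2+\bigl(k-2-(qk+q-2)\alpha^2\bigr)X_k^2,
$$
and $u<1$. The coefficient of $X_k^2$, divided by $i$, exceeds
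$$
\frac{k-2}i-\frac{qk+q-2}{q(k-2)},
$$
which is $5/3$ if $q=i=2$, and is greater than $3$ otherwise. We therefore
need to prove that
\begin{equation}\label{eq:goal}
(1-u)r_k^2\leq\frac53\ \text{ if }q=i=2,
\qquad
(1-u)r_k^2\leq3\ \text{ otherwise}.
\end{equation}

Write $x=\pi/3+\eta$. Since $\alpha^2<1/6$, we have $2/3<s<3/2$. As a
function of $\eta$, the expression $1/\xi-\xi$ is convex and vanishes at
$0$ with derivative $2\sqrt3$. At $s=3/2$ we have $\alpha=1/\sqrt6$ and
$|\eta|<0.136$. It follows that
$$
\alpha\geq2\sqrt3\,\eta\ \text{ for }\eta\geq0,
\qquad
\alpha\geq3|\eta|\ \text{ for }\eta<0.
$$
Moreover,
$$
|r_{3q+1}|\leq\frac1{|\sin(\pi/3+(3q+1)\eta)|},
\quad
|r_{3q+2}|=\frac{|\sin((3q+3)\eta)|}{|\sin(\pi/3-(3q+2)\eta)|}.
$$
If $|y|\leq\pi c\sqrt u/3$ with $0<c<1$, concavity gives
$\sin(\pi/3+y)\geq\frac{\sqrt3}2(1-c\sqrt u)$. Since
$(1-u)(1-c^2)\leq(1-c\sqrt u)^2$, we obtain
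\begin{equation}\label{eq:sine}
\frac{1-u}{\sin^2(\pi/3+y)}\leq\frac4{3(1-c^2)}.
\end{equation}

If $i=1$, then $k|\eta|\leq7\sqrt u/(3\sqrt{10})$. Thus~\eqref{eq:sine}
applies with $c^2=1/2$ and gives $(1-u)r_k^2\leq8/3$.

If $i=2$ and $\eta<0$, then $k|\eta|\leq\frac43\sqrt{2/3}<1.1$. The
denominator of $|r_k|$ exceeds $4/5$, so $r_k^2<5/3$.

If $i=2$, $\eta\geq0$ and $q\geq3$, then $\eta\leq\sqrt u/(3\sqrt2\,q)$.
Hence $k\eta\leq11\sqrt u/(9\sqrt2)$ and $(k+1)\eta\leq4/(3\sqrt2)$. The
squared numerator of $r_k$ is less than $0.66$, and~\eqref{eq:sine} with
$c=0.83$ gives $(1-u)r_k^2<2.9$.

Finally, let $i=q=2$ and $\eta\geq0$, and put $h:=1-s\in[0,1/3)$. Then
\begin{gather*}
X_8=\xi(1+h)(1-2h-h^2),
\quad
X_9=-h(3-3h^2-h^3),\\
1-u=\frac{(1-3h)(1+2h)}{1-h}.
\end{gather*}
From $1-2h-h^2=(1+h)(1-3h)+2h^2$ we get
$(1-2h-h^2)^2\geq8h^2(1+h)(1-3h)$. Therefore
$$
(1-u)r_8^2\leq\frac{9h^2(1-3h)(1+2h)}{(1-2h-h^2)^2}
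\leq\frac{9(1+2h)}{8(1+h)}<\frac53.
$$
This proves~\eqref{eq:goal}.

\subsubsection*{Second range: $1/(q+1)^2\leq s<2/(4q-1)$}
Here and in the next range, we write $x=\pi/2-\varphi$. Then
$\xi=2\sin\varphi$ and
\begin{equation}\label{eq:ratio}
r_k=\frac{\sin(k+1)\varphi}{\cos k\varphi}\ \text{ for odd }k,
\qquad
r_k=-\frac{\cos(k+1)\varphi}{\sin k\varphi}\ \text{ for even }k.
\end{equation}
Choose $\kappa=1/4$ and $4\lambda=\ell:=2/\xi-(4q-1)\xi$, so that
$$
4F_k=(4q-k)X_{k+1}^2+\ell X_kX_{k+1}+(k-3)X_k^2,
\quad
0<\ell\leq2q-2+\frac5{q+1}<2q.
$$
As $s<2/7$, we have $F_1=0$, $4F_2=(1-s)(4q-4+s)-s>0$ and
$X_3X_4=\xi(s-1)(s-2)>0$. This covers $k\leq3$. For $k\geq4$ it is enough
that
\begin{equation}\label{eq:psd}
\ell^2\leq4(4q-k)(k-3).
\end{equation}
This holds for $q+2\leq k\leq3q+1$, because then
$(4q-k)(k-3)\geq(3q-2)(q-1)\geq q^2$. It also holds for $k=3q+2$ and
$q\geq3$, because $\ell\leq2q-3/4$ and $(2q-3/4)^2\leq4(q-2)(3q-1)$.

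For $q=2$ and $k=8$, we have $4F_8=X_8(5X_8+\ell X_9)$. This is positive,
since $\ell<4$ and, for $1/9\leq s<2/7$,
$$
X_8=\xi(s-2)(s^2-4s+2)<-\frac12,
\quad
X_9=(1-s)(1-9s+6s^2-s^3)\leq\frac2{27}.
$$

Now let $4\leq k\leq q+1$. Since $4q-k>\ell$, we have $F_k\geq0$ unless
$-1<r_k<0$. In that event~\eqref{eq:ratio} forces $(2k+1)\varphi>\pi/2$,
whence $\xi>3/(2k+1)$. As $4q-1\geq2k+1$, it follows that
$\ell<(4k-7)/3$. The last number is at most $3k-4\leq4q-k$, and also at
most $4(k-3)$. Thus~\eqref{eq:psd} holds again.

\subsubsection*{Third range: $s<1/(q+1)^2$}
Put $p:=q+1\geq3$ and $Z:=p^2s\in(0,1)$. Now $\varphi<\pi/(6p)$.
By~\eqref{eq:ratio}, for $k\leq3p-1$ there are positive numbers $\tau_k$
such that $r_k=\xi\tau_k$ for odd $k$, and $r_k=-1/(\xi\tau_k)$ for even
$k$. The recurrence for $X_k$ becomes
$$
\tau_1=1,
\quad
\frac1{\tau_{2j}}=\frac1{\tau_{2j-1}}-s,
\quad
\tau_{2j+1}=1+\tau_{2j}.
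$$
Define $D_j$ by $1/\tau_{2j-1}=1/j-sD_j$. Then $D_1=0$ and
$$
D_{j+1}=\frac j{j+1}\cdot\frac{D_j+1}{1+1/\tau_{2j}}.
$$
Furthermore, $y\mapsto y/(1+y)$ is increasing and concave for $y\geq0$. By
induction, $1/\tau_{2j}$ is a concave function of $s$ on $[0,1/p^2)$, where
it is positive, and its value at $s=0$ is $1/j$. These facts give
\begin{equation}\label{eq:tau}
0\leq D_j\leq\frac{j-1}2,
\qquad
j\leq\tau_{2j}\leq\frac j{1-Z}.
\end{equation}
We choose
$$
\kappa=\frac\gamma s,
\quad
\gamma:=\frac{1+Z}{8p^2}=\frac s4+\frac{1-Z}{8p^2},
\quad
\lambda=\frac{1-2\kappa-(q-\kappa)s}\xi,
$$
so that $F_1=0$. Let $Y_k:=|X_kX_{k+1}|/\xi>0$, and abbreviate
$\tau=\tau_k$ and $D=D_j$.

For $k=2j-1$, with $2\leq j\leq3p/2$, substitution gives
$$
\frac{F_k}{Y_k}
=1-\frac1j+sD+qs(\tau-1)-\gamma\bigl((2j-1)\tau+2jD-1\bigr).
$$
The coefficient of $D$ is negative, so we may replace $D$ by $(j-1)/2$.
Since $2j-1\leq4q$ and $\tau-1=\tau_{2j-2}$, the bounds~\eqref{eq:tau}
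yield
$$
\bigl(qs-(2j-1)\gamma\bigr)(\tau-1)
\geq(j-1)\left[\Bigl(q-\frac{2j-1}4\Bigr)s-\frac{2j-1}{8p^2}\right].
$$
Consequently,
$$
\frac{8p^2}{j-1}\,\frac{F_k}{Y_k}
\geq\frac{8p^2}j-3j-1+Z(8p-4-5j).
$$
The right-hand side is affine in $Z$ and decreasing in $j$. At $Z=0$ it is
at least $5p/6-1>0$. At $Z=1$ it is at least $4p/3-5>0$ if $p\geq4$, and at
least $5$ if $p=3$, since then $j\leq4$. Thus $F_k>0$.

For $k=2j$, with $1\leq j\leq3p/2$, substitution gives
$$
\frac{F_k}{Y_k}
=\frac qj-1-s(qD+\tau)+\gamma\bigl((2j+1)\tau+2jD+2j-1\bigr).
$$
If $j=1$, this exceeds $q-1-s/(1-s)>0$. If $j\geq2$, the coefficient of
$\tau$ is positive and $\tau\geq j$. Hence $8p^2F_k/Y_k$ is at least
$$
\Phi(Z,D):=(1+Z)(2j^2+3j-1+2jD)-8Z(qD+j)-\frac{8p^2(j-q)}j.
$$
This function is affine in each variable, so we need only inspect the
corners of $[0,1]\times[0,(j-1)/2]$.

Clearly $\Phi(0,0)\geq13$ if $j\leq q$. If $j=p+i$ with $0\leq i\leq p/2$,
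then
$$
j\,\Phi(0,0)\geq2j^3+2j^2-8p^2(i+1)
\geq2\bigl((3p+1)i^2-p(p-2)i+p^2(p-3)\bigr).
$$
For $p\geq4$ this is non-negative because $(p-2)i\leq p(p-3)$. For $p=3$ it
equals $2i(10i-3)\geq0$. Next, $\Phi(0,D)\geq\Phi(0,0)$, and
$$
\Phi(1,0)=\Phi(0,0)+2j^2-5j-1\geq0,
$$
where for $j=2$ we use $\Phi(0,0)\geq13$. Lastly,
$$
\frac12\,\Phi\Bigl(1,\frac{j-1}2\Bigr)
=(j-q)\Bigl(3j+q-2-\frac{4p^2}j\Bigr)+q^2-1.
$$
If $j\leq q$, both factors of the product are non-positive. If $j=q+i$ with
$i\geq1$, then $4p^2/j\leq4p$, and the expression is at least
$3(i-1)^2+q^2-4\geq0$. This proves the lemma for $n\geq6$.

\subsubsection*{Degrees at most five}
Normalise $t=1$ and factor $Q_1$ as in~\eqref{eq:factor}.
By~\eqref{eq:T}, we must show that $T>0$. For $n\leq2$ we have $T=1$, so
let $3\leq n\leq5$ and put $\beta:=1/c_5<1.855$. The hypotheses give
$R(-1)=1-u_1+u_2-u_3\geq0$, as well as $u_3\geq0$ and
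$$
\begin{aligned}
\delta_1&=(C-1)(1-u_1)-u_2\geq0,
&\delta_2&=1+(C-1)(u_1-u_2)-u_3\geq0,\\
\delta_3&=u_1+(C-1)(u_2-u_3)\geq0,
&\delta_4&=u_2+(C-1)u_3\geq0.
\end{aligned}
$$
Since $b_1=C+u_1$, we also have $u_1<2-C$. If $u_3>0$, then $n=5$ and
$u_1<\beta-C$.

\emph{The case $C<1$.} Put $\mu:=1-C$, $h:=u_1-1$ and $\rho:=u_2/\mu$. From
$\delta_1,\delta_4\geq0$ we get $0\leq u_3\leq\rho\leq h<\mu$. For
$C\geq0$, it follows that
$$
T\geq\mu-h\bigl(C+(1-C^2)\mu\bigr)=\mu-h(1-C^2+C^3)>0.
$$
For $C=-c<0$, it follows that
$$
T\geq\mu+(c^3+c^2-1)\rho-c(2-c^2)u_3.
$$
This is positive if $u_3=0$. It is also positive if $c\geq1$, for then
$c(2-c^2)\leq1$. Otherwise $\rho<c+0.855$, and $R(-1)\geq0$ gives
$u_3\leq u_2-h\leq c\rho$. The maximum of $c^2-c^3-c^4$ on $[0,1]$ is
attained at $(\sqrt{41}-3)/8$ and is less than $0.075$. Hence
$$
T\geq1+c-(1+c^2-c^3-c^4)\rho>1+c-1.075(c+0.855)>0.
$$

\emph{The case $C\geq1$.} Put $G:=2C^2-C-3+1/C$. Then
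$$
T=1-Cu_1+(C^2-1)\delta_4-CGu_3,
\quad
1-Cu_1>(C-1)^2.
$$
We may therefore assume that $u_3>0$ and $G>0$; in particular, $C>1$ and
$u_1<\beta-C$. With $\Delta:=u_3-u_2$ and $W:=C^3-C^2-2C+1$, we have
$$
T=1-Cu_1-(C^2-1)\Delta-Wu_3,
\quad
\Delta\leq\min\Bigl\{\frac{u_1}{C-1},\,1-u_1\Bigr\},
$$
where the last inequality combines $\delta_3\geq0$ and $R(-1)\geq0$.

If $W>0$, then $C>1.8$, $u_1<0.055$ and $W<C/2$. Also $\delta_2\geq0$ gives
$Cu_3\leq1+(C-1)(u_1+\Delta)\leq1+Cu_1$. Thus
$$
T\geq1-\frac WC-(2C+1+W)u_1>\frac12-6\cdot0.055>0.
$$

If $W\leq0$, then $\delta_4\geq0$ gives $u_3\geq\Delta/C$, and so
$T\geq1-Cu_1-G\Delta$. Suppose first that $C\geq C_0$. Then $T\geq1-Hu_1$,
where $H=C+G/(C-1)$ is the function~\eqref{eq:H}. On $[3/2,2]$ we have
$H'<8<H^2$, so $C+1/H$ increases. Its value at $C_0$ is $\beta$. Hence
$u_1<\beta-C\leq1/H$, and $T>0$.

Suppose finally that $C<C_0$. We use $T\geq1-G-(C-G)u_1$. Since
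$G'\geq C+1$, on $[C,C_0]$ we have $0<G\leq G(C_0)=C_0(2-C_0)<1$. On that
interval the function $\Psi:=C+(1-G)/(C-G)$ satisfies
$$
\Psi'=1-\frac{(C-1)G'+1-G}{(C-G)^2}\leq1-\frac{C^2-G}{(C-G)^2}\leq0,
\quad
\Psi(C_0)=\beta.
$$
Hence $u_1<\beta-C\leq(1-G)/(C-G)$, and once more $T>0$.\qed

\section{Application to Brown methods}

By the formulae of Jeltsch and Kratz~\cite{JK78}, the characteristic
coefficients of the Brown $(K,L)$ method are
$$
\alpha_{K-j}=(-1)^j\binom Kjj^{-L},
\quad
1\leq j\leq K,
\qquad
\alpha_K=-\sum_{i=0}^{K-1}\alpha_i.
$$
Let $p_\gamma(z):=\gamma z^K+\sum_{i=0}^K\alpha_iz^i$ and
$$
K_L:=\min_{1\leq j\leq L}\left\{\frac{(j+1)^{L+1}}{j^L}+j\right\}.
$$
A zero-stable method has all the zeros of $p_0$ in $\Dc$. It is strongly
stable if, apart from a simple zero at $1$, they all lie in $\D$. We use
three results of~\cite{M87}, in the form in which they are quoted
in~\cite[Section~4]{C26}.
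\begin{enumerate}
\item[(A)] If the zeros of $p_\gamma$ lie in $\D$ for every $\gamma>0$, the
method is $A_0$-stable (Theorem~2.13 and Remark~2.16).
\item[(B)] The method is stiffly stable if and only if it is both
$A_0$-stable and strongly stable (Theorem~2.16).
\item[(C)] If $K\leq K_L$, then $|\alpha_0|\leq\cdots\leq|\alpha_{K-1}|$
and the method is strongly stable (Theorems~2.9 and~2.12).
\end{enumerate}

\begin{theorem}\label{thm:brown}
A zero-stable Brown $(K,L)$ method is stiffly stable in each of the
following cases:
$$
\text{\rm(i)}\ \ L\geq7\text{ and }K\leq K_L;
\qquad
\text{\rm(ii)}\ \ L\geq40\text{ and }K\text{ arbitrary}.
$$
\end{theorem}

For the proof, put
$$
b_j:=\binom Kjj^{-L},
\quad
f(w)=f_K(w):=\sum_{j=1}^Kb_jw^j,
\quad
t_0:=\alpha_K=-f(-1),
$$
and $Q_t:=t+f$. Thus $Q_{t_0+\gamma}(w)=(-w)^Kp_\gamma(-1/w)$ and $b_1=K$.
The measure $d\nu=(\log(1/y))^{L-1}dy/((L-1)!\,y)$ on $(0,1)$ has moments
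$j^{-L}$ for $j\geq1$. Therefore $t_0=\int(1-(1-y)^K)\,d\nu$ and
\begin{equation}\label{eq:e}
Q_{t_0}(w)=\sum_{j=1}^Ke_j(1+w)^j,
\quad
e_j:=\binom Kj\int y^j(1-y)^{K-j}\,d\nu>0.
\end{equation}
Elementary bounds for the integrands give
\begin{equation}\label{eq:t0}
K-b_2\leq t_0\leq K,
\quad
e_1\geq K-2b_2.
\end{equation}

\subsubsection*{Monotone coefficients}
In case (i), we have $K\leq26$ if $L=7$, and $K<e(L+1)+L\leq4L+1$ if
$L\geq8$. Either way, $(K-1)(\lfloor K/3\rfloor+1)\leq2^{L+1}$.
By~\eqref{eq:t0},
$$
\frac{t_0}{b_1}\geq1-\frac{K-1}{2^{L+1}}\geq c_K,
$$
the case $K=5$ being immediate. Theorem~\ref{thm:main}, applied to
$(-1)^Kp_0(-z)$, and (A)--(C) now prove (i).

\subsubsection*{Concentration of the coefficients}
From now on $L\geq40$. Beyond $K_L$ the coefficients need not be monotone,
and we verify the hypothesis of Lemma~\ref{lem:cross} directly. Let
$M=M_K:=\sum_{j\geq2}b_j$. For $K\geq2$, let $m$ and $\sigma^2$ be the mean
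and variance of $j$ with respect to the weights $b_j/M$, $j\geq2$.

\begin{lemma}\label{lem:conc}
We have $b_2\leq2^{-L/2-1}\max\{K,M\}$. If $M\geq K$, then $K>7L$, $m>100$
and $\sigma\leq m/9$.
\end{lemma}

\begin{proof}
If $K\leq2^{L/2}$, then $b_2\leq2^{-L/2-1}K$. Otherwise
$$
\frac{b_8}{b_2}=\frac{(K-2)\cdots(K-7)}{20160\cdot4^L}
\geq\frac{2^L}{21000}\geq2^{L/2+1}.
$$
This proves the first claim.

The function $\psi(y):=y+y^{L+1}(y-1)^{-L}$ is convex for $y>1$. It
satisfies $\psi(y)\geq2y+L$, and $\psi(L)$ and $\psi(L+1)$ are less than
$4L$. Moreover,
\begin{equation}\label{eq:rec}
(\psi(j)-j)b_j=(K-j+1)b_{j-1}.
\end{equation}
Thus $b_j\geq b_{j-1}$ exactly when $\psi(j)\leq K+1$. For $K\geq7L$,
convexity then gives
\begin{equation}\label{eq:valley}
b_j\leq\max\{b_2,b_L\},
\quad
2\leq j\leq L.
\end{equation}

Take $K=7L$ and $j=yL$ with $y\geq1$. The standard estimate
$\binom Kj\leq2^Ke^{-2(j-K/2)^2/K}$ gives
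$$
\frac{\log b_j}L
\leq7\log2-\frac27\Bigl(y-\frac72\Bigr)^2-\log y-\log L
<3.686-\log40<0,
$$
since the maximum over $y\geq1$ occurs at $y=(7+\sqrt{21})/4$. Also
$b_2<1$, so~\eqref{eq:valley} shows that $b_j<1$ for all $j\geq2$. Each
$b_j$ increases with $K$, and therefore $M<K$ whenever $K\leq7L$.

Now let $M\geq K$, so that $K>7L\geq280$. Then
$$
\frac{b_{2L}}{b_L}=2^{-L}\prod_{i=1}^L\frac{K-2L+i}{L+i}
\geq\Bigl(\frac32\Bigr)^L\geq2^{L/2+1}.
$$
With~\eqref{eq:valley} and the first claim, this gives
$\sum_{j=2}^Lb_j<2\cdot10^{-5}M$.

Let $J>L+1$ solve $\psi(J)=K$. Then $J\leq(K-L)/2$. Also $J>0.4K$, because
$\psi(0.4K)\leq0.4K(1+e^{0.4})<K$. For $j\geq L+1$, convexity gives
$$
(j-J)(\psi(j)-K)\geq\frac{K-\psi(L+1)}{J-L-1}(j-J)^2\geq\frac32(j-J)^2.
$$
By~\eqref{eq:rec}, $(\psi(j)-K)b_j=(K-j+1)b_{j-1}-(K-j)b_j$. Summing by
parts, we find that $V:=M^{-1}\sum_{j>L}(j-J)^2b_j$ satisfies
$$
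\frac32V\leq\frac1M\sum_{j>L}(K-j)b_j\leq K-J+\sqrt V
\leq0.6K+5+\frac V{20}.
$$
Hence $V\leq0.427K\leq0.0096J^2$, and
$$
\sigma^2+(m-J)^2\leq V+2\cdot10^{-5}J^2<\frac{J^2}{100}.
$$
Thus $\sigma\leq J/10$ and $m\geq0.9J>100$.
\end{proof}

\subsubsection*{A consequence of zero stability}
Assume henceforth that the method is zero-stable. We claim that
\begin{equation}\label{eq:M}
M<4K.
\end{equation}
If a polynomial $Q$ of degree $K$ has no zero in $\D$, then
$\re(wQ'/Q)<K/2$ there, so $Q-wQ'/K$ has no zero in $\D$ either. This is a
case of Laguerre's theorem on polar derivatives. Since
$f_{K-1}=f_K-wf_K'/K$, none of the polynomials $t_0+f_N$, $N\leq K$,
vanishes in $\D$.

Suppose that $M_K\geq4K$, so that $M_K\geq2(t_0+K)$. Let $N$ be the least
positive integer with $M_N\geq2(t_0+N)$, and put $A:=t_0+N$. Pascal's rule
gives $M_N\leq2M_{N-1}+2^{-L}N$, and so $2\leq M_N/A\leq4.01$. Let $m$ and
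$\sigma$ refer to $f_N$, to which Lemma~\ref{lem:conc} applies. Consider the
disc
$$
|\zeta-\zeta_0|\leq\log2,
\quad
\zeta_0:=-\log(M_N/A)+i\pi.
$$
On it, $\re\zeta\leq0$ and $|\zeta|<4.13$. Expanding $e^{j\zeta/m}$ to
second order about $j=m$, we obtain
$$
\bigl|t_0+f_N(e^{\zeta/m})-(A+M_Ne^\zeta)\bigr|
\leq\frac{N|\zeta|}m+\frac{M_N\sigma^2|\zeta|^2}{2m^2}<0.47A.
$$
The function $A+M_Ne^\zeta=A(1-e^{\zeta-\zeta_0})$ vanishes at the centre,
and its modulus on the boundary is at least $A/2$. By Rouch\'e's theorem,
$t_0+f_N(e^{\zeta/m})$ vanishes at an interior point, where $\re\zeta<0$.
This contradiction proves~\eqref{eq:M}.

\subsubsection*{Crossings of the unit circle}
By~\eqref{eq:t0}, \eqref{eq:M} and Lemma~\ref{lem:conc}, both $t_0$ and
$e_1$ exceed $0.99K$. Let $t\geq t_0$, and let $w$ be a zero of $Q_t$ on the
unit circle. If $w$ is real, then $w=-1$, $t=t_0$ and $S=-e_1<0$.

Otherwise we may take $w=e^{i\theta}$ with $0<\theta<\pi$. Since
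$Q_{t_0}(w)\leq0$ and $\re(1+w)>0$, the quotient $Q_{t_0}(w)/(1+w)$ has
non-positive real part. By~\eqref{eq:e},
$e_1\leq\sum_{j\geq2}e_j|1+w|^{j-1}$. For every $r\in(0,1]$ with
$|1+w|\leq1+r$, it follows that
$$
2e_1(1+r)\leq Q_{t_0}(r)\leq K(1+r)+r^2M.
$$
The choice $r=1$ gives $M\geq K$, so Lemma~\ref{lem:conc} applies. If
$\theta\geq\pi/2$, the choice $r=1/2$ gives $M>5K$, contrary
to~\eqref{eq:M}. Thus $\cos\theta>0$, and
$$
\begin{aligned}
S&=K\cos\theta-m(t+K\cos\theta)+\sum_{j\geq2}(j-m)b_j\cos j\theta\\
&\leq-mt_0+M\sigma\leq mK\Bigl(\frac49-0.99\Bigr)<0.
\end{aligned}
$$
By Lemma~\ref{lem:cross} and (A), the method is $A_0$-stable.

\subsubsection*{Strong stability}
The zero of $Q_{t_0}$ at $-1$ is simple. Suppose that there is also a
non-real zero on the unit circle. As we have just seen, $M\geq K$, so
$K>280$. Let $g\in\mathbb Z[w]$ be the primitive minimal polynomial of this
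zero. Its reciprocal is also a zero of $g$, so the leading and constant
coefficients of $g$ agree up to sign.

Let $p$ be a prime with $K/2<p\leq K$, and work in the ring
$\mathbb Z_{(p)}$ of rational numbers with denominator prime to $p$. Since
$p\nmid\binom Kp$, we have $b_j/b_p\in p^L\mathbb Z_{(p)}$ for $j\neq p$.
Hence
$$
U(w):=\frac{Q_{t_0}(w)}{b_p(w+1)}
=\sum_{j=1}^K\frac{b_j}{b_p}\,\frac{w^j-(-1)^j}{w+1}
\equiv\frac{w^p+1}{w+1}\pmod{p^2}.
$$
Thus $U\equiv(w+1)^{p-1}$ modulo $p$, and $U(-1)\equiv p$ modulo $p^2$. We
argue as in Eisenstein's criterion. By Gauss's lemma, $U=gh$ with
$h\in\mathbb Z_{(p)}[w]$, and modulo $p$ each factor is a non-zero constant
times a power of $w+1$. So $p$ does not divide $g(0)$, nor therefore the
leading coefficient of $g$. The reduction of $g$ has degree $\deg g\geq2$,
and $p\mid g(-1)$. Consequently $p\nmid h(-1)$, the reduction of $h$ is
constant, and $\deg g=p-1$.

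However, for $K\geq11$ there are at least two primes in
$(K/2,K]$, by a theorem of Ramanujan~\cite{R19}. This contradiction shows
that the method is strongly stable, and (B) completes the proof of
Theorem~\ref{thm:brown}.\qed

\medskip

The range obtained in~\cite{C26} was $L\geq10$ and $K\leq K_L$. Jeltsch and
Kratz~\cite{JK78} showed that, for each fixed $L$, the Brown $(K,L)$ method
fails to be zero-stable for all large $K$. Theorem~\ref{thm:brown} therefore
implies that Jeltsch's conjecture has at most finitely many exceptions, all
with $L\leq39$. We do not decide those remaining cases here.

\end{document}
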